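\documentclass[aps,prd,12pt,notitlepage]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Sharp topological energy bounds in generalized Skyrme models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Skyrme model with quadratic, quartic, sextic and potential terms obeys a four-parameter family of topological energy bounds, due to Adam and Wereszczynski. We improve on this family in three steps. First, we find the best linear bound that is independent of the base space geometry. It is explicit, and it exceeds every member of the family as soon as the potential and two derivative terms are present. Second, we prove that in Euclidean space the energy per baryon exceeds even this bound, uniformly in the baryon number $B$, except in the BPS Skyrme model and in one explicit conformal family. Third, for an infinite-dimensional class of potentials around the conformal family we determine the exact Euclidean bound: the infimum of the energy is $|B|$ times the energy of a hedgehog, which in general solves no Bogomolny equation. The last two results rest on a rigidity estimate for maps of arbitrary degree. Compact base spaces and other dimensions are also discussed.
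\end{abstract}

\maketitle

\section{Introduction}

In the Skyrme model \cite{skyrme}, baryons and nuclei are solitons of a field $U=(\phi_0,\vec\phi)$ with values in ${\rm SU}(2)\cong\Sp^3$, and the baryon number is the degree $B$ of this field. As in \cite{AW}, we give $\Sp^3$ the round metric $g$ of unit volume, with radius $R_0=(2\pi^2)^{-1/3}$, and write $\langle\cdot\rangle$ for target space averages. Let $A$ be the matrix of $dU$ in oriented orthonormal frames. Its singular values $\lambda_i$ are the principal stretches introduced by Manton \cite{manton}. The static energy of the generalized Skyrme model is
\be \label{energy}
E=\int d^3x\; e,\qquad e=v+\mu_2|A|^2+\mu_4|\adj A|^2+\mu_6(\det A)^2,\qquad v\equiv\mu_0V(U),
\ee
where $\adj A$ is the adjugate matrix, $|A|^2=\sum\lambda_i^2$ and $|\adj A|^2=\sum_{i<j}\lambda_i^2\lambda_j^2$. The couplings are non-negative, with $\mu_0+\mu_2>0$ and $\mu_4+\mu_6>0$. The potential $V$ is continuous, vanishes at the vacuum $\phi_0=1$, and is smooth and positive elsewhere. Fields are of class $C^1$, have finite energy and tend to the vacuum at infinity. We write $\mathcal E(B)$ for the infimum of $E$ on $\R^3$ in the sector of degree $B$.

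Bounds linear in $|B|$ are known for the pair of quadratic and quartic terms \cite{skyrme,faddeev}, for the potential and the sextic term (the BPS Skyrme model \cite{BPS}), and for the potential and the quartic term \cite{harland}. Extending the work of Harland \cite{harland}, Adam and Wereszczynski \cite{AW} added the remaining pair and shared each term between two pairs in constant proportions $\alpha_i\in[0,1]$. Their result is $E\ge|B|\langle f_\alpha(v)\rangle$, where
\begin{align}
f_\alpha(v)={}&2(\alpha_0\alpha_6\mu_6v)^{\frac12}+4(\alpha_4\mu_4)^{\frac34}((1-\alpha_0)v)^{\frac14}\nonumber\\
&+6((1-\alpha_4)\alpha_2\mu_2\mu_4)^{\frac12}+4((1-\alpha_6)\mu_6)^{\frac14}((1-\alpha_2)\mu_2)^{\frac34}. \label{AWbound}
\end{align}
To our knowledge this is still the strongest published bound for (\ref{energy}), and it is the benchmark in later studies such as \cite{GH,GBB}. Bounds for field-dependent couplings were given by Adam, Oles and Wereszczynski \cite{AOW}, who also observed that the $B=1$ solution of \cite{harland} remains BPS when a suitable BPS Skyrme model is added.

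The aim of the present paper is to strengthen (\ref{AWbound}) and to find out when the result is sharp. Our main results are the explicit bound (\ref{local}), its improvement (\ref{curv}) in Euclidean space together with the list of all models for which no improvement is possible, and the exact bound (\ref{exact}).

For the last two we borrow ideas from nonlinear elasticity. There, the rigidity theorem of Friesecke, James and M\"uller \cite{FJM} is used to show that curvature costs energy \cite{LP,MS}, and equilibria with small strain are known to be minimizers under various hypotheses \cite{zhang,spector}. These results concern a single elastic body. A Skyrme field covers its target arbitrarily many times, with folds and branch lines, and for $\mu_2=0$ its energy does not control $|dU|$. Our main technical step is the estimate (\ref{rigid}), which overcomes both difficulties.

Section II contains the explicit bound and its application to submodels. Section III is devoted to Euclidean space. Compact domains and other dimensions are treated in Sections IV and V, and the rigidity estimate is proved in the appendix.

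\section{Bounds for the Skyrme model}

In this section we need only the inequality between arithmetic and geometric means (AM-GM) and the degree formula
\be \label{degree}
\int d^3x\,f(U)\det A=B\langle f\rangle .
\ee
A reflection of space changes the sign of $B$, so we take $B>0$ in all derivations. Throughout the paper, $c$ and $C$ denote positive numerical constants, independent of the model and of the field, whose values may change from line to line.

\subsection{Generalized Skyrme model}

Let $\ell=\ell(v)$ be the largest non-negative root of
\be \label{ell}
\mu_6\ell^6+\mu_4\ell^4-\mu_2\ell^2=v,
\ee
which is a cubic equation for $\ell^2$. Our first result is
\be \label{local}
E\ge|B|\,\langle F(v)\rangle,\qquad F(v)=\frac{2\mu_2}{\ell}+4\mu_4\ell+2\mu_6\ell^3 ,
\ee
where the first term is omitted if $\mu_2=0$. Indeed, with $t=|\det A|^{1/3}$, AM-GM gives $|A|^2\ge3t^2$ and $|\adj A|^2\ge3t^4$. Hence
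\be \label{inf}
e\ge F(v)|\det A|,\qquad F(v)=\inf_{t>0}\left(\frac{v}{t^3}+\frac{3\mu_2}{t}+3\mu_4t+\mu_6t^3\right).
\ee
The minimum lies at $t=\ell$, and eliminating $v$ by (\ref{ell}) gives the expression in (\ref{local}). The bound now follows from (\ref{degree}).

Let us compare with (\ref{AWbound}). That bound comes from the pointwise inequality $e\ge f_\alpha(v)|\det A|$. Choosing for $A$ a multiple of the identity, we see that $f_\alpha\le F$. In fact,
\be \label{strict}
\langle F(v)\rangle>\max_\alpha\,\langle f_\alpha(v)\rangle
\ee
whenever $\mu_0>0$ and at least two of $\mu_2,\mu_4,\mu_6$ are positive. Otherwise $F=f_\alpha$ for some $\alpha$ and all small $v>0$. Since $F'(v)=\ell^{-3}$, this would mean $\ell^{-3}=a_1v^{-1/2}+a_2v^{-3/4}$ with constants $a_1,a_2\ge0$. If $\mu_2>0$, this is impossible because $\ell^{-3}$ has a finite positive limit as $v\to0$. If $\mu_2=0$, then $\ell^{-3}=(v/\mu_4)^{-3/4}+O(v^{-1/4})$. This forces $a_1=0$ and $v=\mu_4\ell^4$, contradicting $\mu_6>0$.

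We shall see in Section IV that no larger constant than $\langle F\rangle$ is valid for all base spaces.

\subsection{Bounds for submodels}

\subsubsection{The model without sextic term}

For $\mu_6=0$, which includes the standard model with massive pions, (\ref{local}) becomes
\be
E\ge|B|\left\langle4\mu_4\ell+\frac{2\mu_2}{\ell}\right\rangle,\qquad
\ell^2=\frac{\mu_2+\sqrt{\mu_2^2+4\mu_0\mu_4V}}{2\mu_4}.
\ee
By (\ref{strict}), this is stronger than the bound of \cite{harland} for every nonzero pion mass.

\subsubsection{Lightly bound models}

Next, let $\mu_4>0$, $\kappa>0$ and
\be \label{conf}
v=\mu_4\kappa^4(1-\phi_0)^4+\mu_6\kappa^6(1-\phi_0)^6 .
\ee
We call the models with this potential and $\mu_2=0$ the \emph{conformal family}. For them $\ell=\kappa(1-\phi_0)$, and an inverse stereographic projection of suitable size has $\lambda_i=\ell$ and saturates the bound \cite{harland,AOW}. For $\mu_6=0$ and small $\mu_2>0$ one obtains the lightly bound model of \cite{GHS} with massless pions.

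Put $q=\kappa^{-1}\sqrt{\mu_2/\mu_4}$. Then, for all $B\ne0$,
\be \label{light}
\frac{6\mu_2}{\kappa}\left(1-\sqrt{2q}\right)\le\frac{\mathcal E(B)}{|B|}-4\mu_4\kappa-\frac72\mu_6\kappa^3\le\frac{6\mu_2}{\kappa}.
\ee
To prove the lower bound, let $t=\kappa(1-\phi_0)$. Equation (\ref{ell}) implies $\ell^2\le t^2+\mu_2/\mu_4$, so (\ref{inf}) gives $F\ge4\mu_4t+2\mu_6t^3+3\mu_2/(t+\kappa q)$. The required averages are $\langle1-\phi_0\rangle=1$, $\langle(1-\phi_0)^3\rangle=7/4$ and
\be
\left\langle(1+q-\phi_0)^{-1}\right\rangle=2\left(1+q-\sqrt{q^2+2q}\right)\ge2\left(1-\sqrt{2q}\right).
\ee

For $B=1$, the upper bound is the energy of the inverse stereographic projection. It extends to all $B$ by a cutoff which we shall use again. Let $\Phi_\delta:\Sp^3\to\Sp^3$ be a smooth map with $|d\Phi_\delta|\le C$ which moves points along meridians towards the vacuum, collapses the $\delta$-ball about the vacuum, and is the identity outside the $2\delta$-ball. Let $U$ have degree one, and suppose that $V$ increases along the meridians or that $U$ equals the vacuum outside a bounded set. Then $E[\Phi_\delta\circ U]\to E[U]$ as $\delta\to0$, by dominated convergence. Placing $|B|$ copies of $\Phi_\delta\circ U$ in disjoint regions, we get
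\be \label{glue}
\mathcal E(B)\le|B|\,E[U].
\ee

Thus (\ref{local}) is exact to first order in $\mu_2$, and the binding energy per baryon is $O(\mu_2^{5/4})$ uniformly in $B$. The earlier bounds miss at least half of the first-order term when $\mu_6=0$. In that case $f_\alpha$ is affine in $v^{1/4}$, so $\langle f_\alpha\rangle=f_\alpha(\mu_4\kappa^4)\le F(\mu_4\kappa^4)\le4\mu_4\kappa+3\mu_2/\kappa$.

\subsection{The excess energy}

To go beyond (\ref{local}) we have to estimate what was discarded in (\ref{inf}). For a $3\times3$ matrix $M$, define the four non-negative functions
\begin{align}
W_{24}&=|M|^2+|\adj M|^2-6\det M,& W_{26}&=|M|^2+(\det M)^2-4\det M,\nonumber\\
W_{04}&=1+|\adj M|^2-4\det M,& W_{06}&=(1-\det M)^2 .
\end{align}
Away from the vacuum, $\ell$ is a smooth positive function on $\Sp^3$. There we set $M=A/\ell$, $k_j=\mu_j\ell^j$ and $\theta=k_2/(k_4+k_6)\in[0,1]$. A comparison of coefficients shows that
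\be \label{split}
e-F\det A=\theta k_4W_{24}+\theta k_6W_{26}+(1-\theta)k_4W_{04}+(1-\theta)k_6W_{06}.
\ee
So the four pairs of \cite{AW} reappear, in proportions which depend on the field.

Let $\rho(M)$ be the distance from $M$ to SO(3). We fix $\eta=10^{-3}$, call $M$ \emph{good} if $\rho(M)\le\eta$, and define
\be
\omega(M)=\begin{cases}\rho(M)^2,&M\text{ good},\\ |\adj M|+|\det M|,&\text{otherwise},\end{cases}
\qquad
S(M)=\begin{cases}MM^T-1,&M\text{ good},\\ 0,&\text{otherwise}.\end{cases}
\ee
We claim that
\be \label{coerc}
W_{24},\,W_{26},\,W_{04}\ge c\,\omega,\qquad W_{04}\ge c\,(1+|\adj M|^2)\ \text{ if $M$ is not good}.
\ee
Near SO(3), write the singular values as $1+\varepsilon_i$. The quadratic part of $W_{24}$ is $4\sum\varepsilon_i^2-(\sum\varepsilon_i)^2$, and that of $W_{26}$ and of $W_{04}$ is $2\sum\varepsilon_i^2$. All are positive definite. The only other zero of $W_{24}$ and $W_{26}$ is $M=0$, near which they exceed $|M|^2/2$. Using $|\det M|\le|\adj M|^{3/2}$, we also have $W_{24}\ge|M|^2+\frac12|\adj M|^2-C$ and $W_{26}\ge|M|^2+\frac12(\det M)^2-C$. These estimates cover large $M$, and compactness covers the rest. Finally, $W_{04}=1+\sum s_i^2\mp4\sqrt{s_1s_2s_3}$ in terms of the singular values $s_i$ of $\adj M$. This grows quadratically in $s$ and vanishes only for $s_i=1$ with the upper sign, that is, on SO(3). Compactness in the variables $s_i$ completes the proof of (\ref{coerc}).

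The first three coefficients in (\ref{split}) add up to at least $\max(k_2,k_4)$. Therefore
\be \label{excess}
e-F\det A\ge c\,(k_2+k_4)\,\omega(A/\ell).
\ee

\section{Skyrme models in Euclidean space}

The flatness of the base space enters through one additional tool. Let $D_r(x)$ be the open ball of radius $r$ about $x$, let $D_r=D_r(0)$, and write $\sigma:S=\sigma_{ab}S_{ab}$. Recall that a map is proper if preimages of compact sets are compact.

\emph{Let $\Omega\subset\R^3$ be open and let $u:\Omega\to D_{200r}$ be a proper $C^1$ map. Let $\sigma$ be a continuous symmetric tensor field with compact support in $D_r$, and with $\partial_a\sigma_{ab}=0$ in the sense of distributions. Then}
\be \label{rigid}
\left|\int_\Omega d^3x\;\sigma(u):S(du)\right|\le C\,\|\sigma\|_\infty\int_\Omega d^3x\;\omega(du).
\ee
The left-hand side is of first order in the strain, while the right-hand side is of second order, and $C$ does not depend on the degree of $u$. The proof is in the appendix.

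\subsection{The curvature correction}

The matrix $A/\ell$ represents $dU$ when the target carries the metric
\be
h=\ell^{-2}g .
\ee
So equality in (\ref{local}) asks for a local isometry from $\R^3$ to $h$, provided that $\mu_2+\mu_4>0$. The curvature of $h$ leads to the following bound.

\emph{Let $\mu_2+\mu_4>0$, and suppose that $h$ has a sectional curvature $K\ne0$ at a point $\phi_*$ other than the vacuum. Then there is an $r_0>0$, depending only on the model and on the chosen point and plane, such that for all $r\le r_0$ and all fields on $\R^3$}
\be \label{curv}
E\ge|B|\left(\langle F\rangle+c\,(\mu_2\ell^2+\mu_4\ell^4)\big|_{\phi_*}K^2r^7\right).
\ee
The factor $K^2r^7$ is the one found for a single small elastic ball in \cite{MS}. The content of (\ref{curv}) is that this cost is incurred once for every baryon.

For the proof, choose oriented normal coordinates $y$ for $h$ about $\phi_*$, such that $K$ belongs to the $(1,2)$ plane. On $D_{200r}$ we have $h=1+\gamma$ with $|\gamma|\le\epsilon=O(r^2)$. Let $\Omega$ be the preimage of this ball and $u=y\circ U$. This map is proper and has degree $B$. Put $J=\det du$ and $M=h^{1/2}(u)\,du$, which equals $A/\ell$ up to a rotation. For small $r$,
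\begin{align}
\omega(du)&\le C\left(\omega(M)+\epsilon^2|J|\right),\qquad |J|\le J+C\omega(M),\nonumber\\
|S(du)+\gamma(u)J|&\le C\left(\sqrt{\omega(M)|J|}+\omega(M)+\epsilon^2|J|\right). \label{compare}
\end{align}
If $\rho(M)\le\eta/2$, then $du$ is good, and these inequalities follow from $\rho(du)\le\rho(M)+C\epsilon$ and $du\,du^T=h^{-1/2}MM^Th^{-1/2}=1-\gamma+O(\rho(M)+\epsilon^2)$. If $\rho(M)>\eta/2$, then every left-hand side is at most $C(|\adj du|+|J|)\le C\omega(M)$.

Now fix a smooth function $\chi$ with compact support in $D_1$ and unit integral, and let $\chi_r(y)=r^2\chi(y/r)$. We use the Airy stress field
\be
\sigma_{11}=\partial_2^2\chi_r,\qquad\sigma_{22}=\partial_1^2\chi_r,\qquad\sigma_{12}=\sigma_{21}=-\partial_1\partial_2\chi_r,
\ee
whose other components vanish. It is divergence free, and $\|\sigma\|_\infty\le C$. The expansion $\gamma_{ab}=-\frac13R_{acbd}y^cy^d+O(|y|^3)$ gives
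\be \label{airy}
\int d^3y\;\sigma:\gamma=\int d^3y\;\chi_r\left(\partial_2^2\gamma_{11}+\partial_1^2\gamma_{22}-2\partial_1\partial_2\gamma_{12}\right)=-2Kr^5+O(r^6).
\ee
By the degree formula, $\int_\Omega\sigma(u):\gamma(u)\,J$ is $B$ times (\ref{airy}). We estimate the same integral with (\ref{rigid}), (\ref{compare}) and the Cauchy-Schwarz inequality. Writing $\int_\Omega\omega(M)=Br^3\Delta$, we have $\int_\Omega|J|\le CBr^3(1+\Delta)$, and so
\be
|K|r^2\le C\left(\Delta+\sqrt\Delta\right)+O(r^3),
\ee
where the last term does not depend on the field. Hence $\Delta\ge cK^2r^4$ for small $r$. Integrating (\ref{excess}) over $\Omega$, and using $e\ge F\det A$ elsewhere, we obtain (\ref{curv}).

\subsection{Saturating the bound}

We can now list all models for which the constant in (\ref{local}) is optimal on $\R^3$.

\emph{The equality $\inf_{B\ne0}\mathcal E(B)/|B|=\langle F\rangle$ holds if and only if $\mu_2=\mu_4=0$ or the model belongs to the conformal family.}

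Suppose that the equality holds and that $\mu_2+\mu_4>0$. By (\ref{curv}), $h$ is flat away from the vacuum. In stereographic coordinates $y\in\R^3$ we have $h=\psi^{-2}dy^2$ with $\psi=\ell/(R_0(1-\phi_0))>0$, and the Ricci tensor is
\be
\psi^{-1}\partial_a\partial_b\psi+\left(\psi^{-1}\nabla^2\psi-2\psi^{-2}|\nabla\psi|^2\right)\delta_{ab}.
\ee
Its vanishing means $\partial_a\partial_b\psi=a_0\delta_{ab}$ with $a_0=|\nabla\psi|^2/(2\psi)$. Symmetry of the third derivatives shows that $a_0$ is constant. If $a_0\ne0$, the quadratic function $\psi$ has a critical point, and there $a_0=0$, a contradiction. So $\psi$ is constant and $\ell=\kappa(1-\phi_0)$. Since (\ref{ell}) requires $\mu_2\le\mu_4\ell^2+\mu_6\ell^4$ arbitrarily close to the vacuum, we find $\mu_2=0$ and the potential (\ref{conf}).

Conversely, the conformal family is covered by (\ref{light}). For $\mu_2=\mu_4=0$ we have the BPS Skyrme model \cite{BPS}, where the following argument works for all our potentials. Choose a smooth $j>0$ on $\Sp^3$ with $\mu_6j^2\ge v$. Two volume forms of equal total volume on $\Sp^3$ are related by a diffeomorphism \cite{moser}. Composing such a diffeomorphism, rotated so as to fix the vacuum, with a hedgehog of constant Jacobian on a ball, we obtain a degree one field with $\det A=j(U)$ on that ball. Its energy is at most $2\mu_6\langle j\rangle$, and $\Phi_\delta$ removes its singularity at the edge of the ball. Now use (\ref{glue}) and let $j\to\sqrt{v/\mu_6}$.

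\subsection{The exact bound near the conformal family}

In all other models the optimal constant exceeds $\langle F\rangle$. We now determine it for a class of them. Let $\mu_2=0$, $\mu_4>0$ and $\mu_6\ge0$, and let $V$ depend only on $\phi_0$. Put
\be
z=\ln(1-\phi_0),\qquad\zeta=\frac{d\ln\ell}{dz}-1,\qquad\epsilon=\sup\left(|\zeta|+\left|\frac{d\zeta}{dz}\right|\right).
\ee
The conformal family is the case $\epsilon=0$.

\emph{There is a numerical constant $\epsilon_0>0$ such that, for $\epsilon\le\epsilon_0$, the model has a hedgehog solution $U_0$ of degree one, and every field on $\R^3$ obeys}
\be \label{exact}
E\ge|B|\,E[U_0].
\ee
\emph{The bound is sharp in every sector, $\mathcal E(B)=|B|E[U_0]$. For $B\ne0$ it is attained only by $U_0$ composed with an isometry of $\R^3$.}

For instance, with $\mu_6=0$ this covers $V=(1-\phi_0)^p$ for $|p-4|\le4\epsilon_0$, of which the case $p=4$ is due to \cite{harland}. By the previous subsection, $E[U_0]>\langle F\rangle$ whenever $\epsilon\neq0$.

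\subsubsection{The hedgehog}

We describe a hedgehog $U_0(y)$ by $\phi_0=\tanh\tau$ and $|y|=e^{s(\tau)}$, with $\vec\phi$ along $\pm y$ and the sign chosen to give degree one. A prime denotes $d/d\tau$, and $N=1+\tanh\tau$. The tangential stretch is $\lambda=R_0e^{-s}/\cosh\tau$, and the radial stretch is $n\lambda$, where $n=1/s'$. Since $z'=-N$, the function $\xi=\ln(\lambda/\ell)$ satisfies
\be \label{xi}
\xi'=1-\frac1n+N\zeta .
\ee
The stress tensor is $\sigma=p_r(1-\Pi)+p_t\Pi$, where $\Pi$ projects onto the plane orthogonal to $y$ and
\be
p_r=\mu_4\lambda^4(2n^2-1)+\mu_6\lambda^6n^2-v,\qquad p_t=\mu_4\lambda^4+\mu_6\lambda^6n^2-v .
\ee
The field equation is $\partial_a\sigma_{ab}=0$, that is,
\be \label{equil}
\frac{dp_r}{ds}=2(p_t-p_r)=-T,\qquad T\equiv4\mu_4\lambda^4(n^2-1).
\ee
With $m=\mu_6\ell^2e^{2\xi}/\mu_4$, it takes the form
\begin{align}
(2+m)nn'={}&-(n-1)(4n+2+3mn)\nonumber\\
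&+N\left[4n^2-2+3mn^2-(1+\zeta)\left(2e^{-4\xi}+3me^{-6\xi}\right)\right].
\end{align}
Eliminating $n$ with (\ref{xi}), we obtain an equation for $\xi$ alone,
\be \label{ode}
\xi''=-\Gamma\xi'+NQ,\qquad\Gamma=\frac{4n+2+3mn}{(2+m)n^2},\qquad Q=\frac{8+18m}{2+m}\,\xi+O\left(\xi^2+|\xi'|+\epsilon\right).
\ee
For $|\xi|,|\xi'|\le1/10$ and small $\epsilon$ we have $2\le\Gamma\le4$, and the error term is uniform in $\tau$ and in $m\ge0$.

We solve (\ref{ode}) by the method of lower and upper solutions \cite{DH}. It states that if $f$ is continuous and bounded on $[-L,L]\times[-X,X]\times\R$, and $f(\tau,-X,0)\le0\le f(\tau,X,0)$, then $\xi''=f(\tau,\xi,\xi')$ has a solution with $\xi(\pm L)=0$ and $|\xi|\le X$. Truncate $\xi'$ at $\pm1/10$ on the right-hand side of (\ref{ode}). The coefficient of $\xi$ in $Q$ is at least 4, so the hypotheses hold with $X=C\epsilon$.

Every unit interval contains a point where $|\xi'|\le2X$, and $|\xi''|\le C(|\xi'|+\epsilon)$. Gronwall's inequality gives $|\xi'|\le C\epsilon$, so the truncation is inactive. Letting $L\to\infty$ along a subsequence, we get a solution on the whole line with the same bounds. We then integrate (\ref{ode}) from $-\infty$ as a linear equation for $\xi'$. Because $\Gamma\ge2$, $|Q|\le C\epsilon$ and $N$ is increasing, the result is
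\be \label{small}
|\xi|\le C\epsilon,\qquad|\xi'|+|n-1|\le C\epsilon N .
\ee
In particular, $s$ ranges over all of $\R$. As $y\to0$ we have $N=O(e^{2\tau})$, so $n\to1$ and $\lambda$ has a positive limit. Thus $U_0$ is a $C^1$ diffeomorphism from $\R^3$ onto the complement of the vacuum. Its energy is finite; indeed (\ref{split}) and (\ref{small}) give $E[U_0]\le(1+C\epsilon^2)\langle F\rangle$.

\subsubsection{Comparison with an arbitrary field}

Regard $k\equiv\mu_4\ell^4$ as a function of $y$, or of $s$. Then $dk/ds=-4n(1+\zeta)Nk$. Since $p_r\to0$ at infinity, (\ref{equil}) and (\ref{small}) imply
\be \label{stress}
|T|\le C\epsilon Nk,\qquad p_r=\int_s^\infty T,\qquad|p_r|+|p_t|\le C\epsilon k .
\ee

Let $U$ be any field of degree $B>0$, and let $\Omega$ be the set where it differs from the vacuum. The map $u=U_0^{-1}\circ U:\Omega\to\R^3$ is $C^1$, proper and of degree $B$. Put $M=du$, let $e_0$ be the energy density of $U_0$, and evaluate all hedgehog quantities at $y=u(x)$. Then $e_0|\det M|\le Ce$ is integrable, and $\int_\Omega e_0\det M=BE[U_0]$.

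In the radial frame, $A=\lambda\,{\rm diag}(n,1,1)M$. Consequently
\be
e=v+\mu_4\lambda^4\left(|\adj M|^2+(n^2-1)|(\adj M)\Pi|^2\right)+\mu_6\lambda^6n^2(\det M)^2,
\ee
which can be rearranged into the identity
\begin{align}
e-e_0\det M&=\mu_4\lambda^4W_{04}(M)+\mu_6\lambda^6n^2W_{06}(M)+\mathcal R,\nonumber\\
\mathcal R&=\tfrac12(p_r-p_t)\left(|(\adj M)\Pi|^2-2\det M\right)+p_t(\det M-1).
\end{align}
For good $M$ and $S=S(M)$ we have $\det M=1+\frac12\tr S+O(|S|^2)$ and
\be
|(\adj M)\Pi|^2=(\det M)^2\tr\left(\Pi(1+S)^{-1}\right)=2+2\tr S-\Pi:S+O(|S|^2).
\ee
Hence $\mathcal R=\frac12\sigma:S+O(\epsilon k|S|^2)$. For all other $M$, $|\mathcal R|\le C\epsilon k(1+|\adj M|^2)$. In both cases (\ref{coerc}) gives $|\mathcal R-\frac12\sigma:S(M)|\le C\epsilon kW_{04}$. For small $\epsilon$ we conclude that
\be \label{almost}
E[U]-BE[U_0]\ge\frac12\int_\Omega k(u)W_{04}(du)+\frac12\int_\Omega\sigma(u):S(du).
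\ee

To estimate the last term we decompose $\sigma$ by scale. Take a smooth partition of unity $\chi_j(s)$, $j\in\mathbb Z$, with $\chi_j$ supported in $[j-1,j+1]$. Let $\sigma_j$ have the radial and tangential components
\be
p_{r,j}=\int_s^\infty\chi_jT,\qquad p_{t,j}=p_{r,j}-\tfrac12\chi_jT .
\ee
Then $\sigma=\sum_j\sigma_j$. Each $\sigma_j$ is continuous, is a constant multiple of the identity near the origin, is divergence free, and vanishes for $s\ge j+1$. The functions $\ln N$ and $\ln k$ have bounded $s$-derivatives, so (\ref{stress}) gives
\be
\|\sigma_j\|_\infty\le C\epsilon\int_j^{j+1}Nk\,ds\le C\epsilon\left(k|_{s=j}-k|_{s=j+1}\right).
\ee
Apply (\ref{rigid}) to $\sigma_j$ with $r=\exp(j+2)$, restricting $u$ to the preimage of $D_{200r}$. A point with $\ln|u|=s$ contributes to the right-hand side only if $j>s-8$. The sum of $\|\sigma_j\|_\infty$ over these $j$ telescopes to at most $C\epsilon\,k|_{s-8}\le C\epsilon\,k|_s$. Since $k(u)\le v$ is integrable, we may sum over $j$ and obtain
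\be
\left|\int_\Omega\sigma(u):S(du)\right|\le C\epsilon\int_\Omega k(u)\,\omega(du)\le C\epsilon\int_\Omega k(u)W_{04}(du).
\ee
For sufficiently small $\epsilon_0$, (\ref{almost}) therefore yields
\be
E[U]-BE[U_0]\ge\frac14\int_\Omega k(u)W_{04}(du)\ge0,
\ee
which proves (\ref{exact}). Sharpness follows from (\ref{glue}), because $V$ increases along the meridians. If equality holds, then $du\in{\rm SO}(3)$ everywhere, so $u$ is a rigid motion on each component of $\Omega$. Properness forces such a component to be all of $\R^3$. Hence $B=1$, and $U$ is $U_0$ composed with a rigid motion.

\section{Skyrme models on compact domains}

The derivation of (\ref{local}) applies to any closed oriented base manifold ${\cal M}$. There we may also add a constant pressure $P\ge0$ to the potential, with the result
\be \label{compact}
E\ge\sup_{P\ge0}\left(|B|\langle F(v+P)\rangle-P\,{\rm Vol}_{\cal M}\right).
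\ee
Keeping only the quartic or only the sextic term, we recover the bounds $3\mu_4|B|^{4/3}{\rm Vol}_{\cal M}^{-1/3}$ of \cite{harland} and $\mu_6B^2/{\rm Vol}_{\cal M}$ of \cite{AW}.

For $P>0$, let ${\cal M}$ be $\Sp^3$ with the metric $\ell(v+P)^{-2}g$. The identity map has $\lambda_i=\ell(v+P)$, so it saturates (\ref{compact}), and its energy is at most $\langle F(v+P)\rangle$. If this metric is not smooth at the vacuum, we approximate it uniformly by smooth ones. Letting $P\to0$ shows that $\langle F(v)\rangle$ is the largest constant in a linear bound valid for all base geometries.

For flat tori, which describe Skyrme crystals, the stronger bounds (\ref{curv}) and (\ref{exact}) remain true, whatever the shape and size of the torus. To see this, lift a field of energy $E$ and degree $B$ to a block of $L^3$ cells in $\R^3$. The image of the cell faces is a compact null set, so it misses a small ball in $\Sp^3$ away from the vacuum. Within the complement of this ball we can contract the boundary values to the vacuum, across a layer of unit thickness and with gradient bounded independently of $L$. After smoothing, this gives a field on $\R^3$ with energy $L^3E+O(L^2)$ and degree $L^3B+O(L^2)$. We apply the Euclidean bound and let $L\to\infty$.

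\section{Skyrme models in different dimensions}

The explicit bound has a direct analogue for maps $\R^d\to\Sp^d$, again with a target of unit volume. The term with $2j$ derivatives is the $j$th elementary symmetric polynomial in the $\lambda_i^2$. By AM-GM it is at least $\binom dj|\det A|^{2j/d}$, and therefore
\be
E\ge|B|\left\langle\,\inf_{t>0}\;t^{-d}\Big(v+\sum_{j=1}^d\binom dj\mu_{2j}t^{2j}\Big)\right\rangle .
\ee
AM-GM is an equality for multiples of the identity. As in Section II, this bound therefore dominates every combination of pointwise bounds for pairs of terms. For the pure quartic term in $d=4$ it gives $6\mu_4|B|$. The inverse stereographic projection attains this value, so the corresponding coefficient 8 in the appendix of the preprint \cite{AW} should read 6.

\section{Conclusions}

We have replaced the four-parameter family of \cite{AW} by the single explicit bound (\ref{local}), which is optimal as long as the base geometry is left unspecified. For the potentials (\ref{conf}) it gives the Euclidean energy exactly to first order in $\mu_2$, for all baryon numbers at once. On $\R^3$ it is sharp only for the BPS Skyrme model and the conformal family. Every other model obeys the stronger bound (\ref{curv}), which also applies to crystals. Near the conformal family we found the optimal bound (\ref{exact}). It shows that the absence of classical binding, known for the BPS potential of \cite{harland}, persists for a whole class of potentials without a Bogomolny structure.

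The constant $c$ in (\ref{curv}) and the threshold $\epsilon_0$ depend on the rigidity constant of \cite{FJM}, and we have not evaluated them. For numerical comparisons, (\ref{local}) is the bound to use. The exact energy per baryon for $\mu_2>0$ remains unknown, as does the full range of exponents $p$ for which (\ref{exact}) holds.

\section*{Appendix}

This appendix contains the proof of (\ref{rigid}). We use the rigidity theorem of \cite{FJM} (Theorem 3.1 there): for a ball $D\subset\R^3$ and $w\in W^{1,2}(D,\R^3)$, there is an $R\in{\rm SO}(3)$ with
\be \label{fjm}
\int_D|dw-R|^2\le C\int_D\rho(dw)^2 .
\ee
We also use the area formula, the weak $L^1$ bound for the Hardy-Littlewood maximal function, and the Piola identity
\be \label{piola}
\dv\left[(\adj dw)\,X(w)\right]=(\det dw)\,(\dv X)(w),
\ee
which holds in the sense of distributions for locally Lipschitz $w$ and smooth $X$.

The plan is to replace $u$ locally by a Lipschitz map. The usual truncation \cite{AF,FJM} needs control of $|du|$, which $\omega$ does not provide. We obtain the Lipschitz bound from a count of volumes instead, in the spirit of volume rigidity arguments such as those of \cite{BI}.

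By scaling and mollification we may take $r=1$ and $\sigma$ smooth. We also assume $\|\sigma\|_\infty\le1$ and $\int_\Omega\omega(du)<\infty$. Let $J=\det du$, let $G\subset\Omega$ be the set where $du$ is good, and let $\beta$ be the measure with density $|\adj du|+|J|$ on $\Omega\setminus G$ and zero elsewhere. For a small numerical constant $\epsilon_1$, fixed below, define
\be
G^*=\{x\in G:\ \beta(D_t(x))\le\epsilon_1t^3\ \text{for all }t>0\},\qquad Y=G^*\cap\{|u|\le100\}.
\ee
The set $Y$ is compact because $u$ is proper. Writing $|\cdot|$ for the volume of a set, the maximal inequality gives
\be \label{maximal}
|G\setminus G^*|\le C\beta(\Omega)/\epsilon_1 .
\ee

\subsection{A volume estimate}

For $x_0\in Y$ and $y_0=u(x_0)$, put $G_t(x_0)=G\cap D_t(x_0)\cap u^{-1}(D_t(y_0))$. We claim that
\be \label{volume}
|u(G_t(x_0))|\ge0.95\,|D_t|\qquad\text{for }0<t\le100 .
\ee
By the area formula, the image of $D_t(x_0)\cap(\Omega\setminus G)$ has volume at most $\epsilon_1t^3$. For small $t$, the inverse function theorem gives $u(D_t(x_0))\supset D_{0.99t}(y_0)$, and (\ref{volume}) follows. It therefore suffices to deduce (\ref{volume}) at radius $t$ from (\ref{volume}) at radius $\eta t$.

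Choose $y_1\in u(G_{\eta t}(x_0))$ such that $y_1$ is a regular value of $u$, all its preimages in $D_t(x_0)$ lie in $G$, and
\be \label{riesz}
I(y_1)\equiv\int_{D_t(x_0)}\frac{d\beta}{|u-y_1|^2}\le C\epsilon_1t .
\ee
The first two conditions exclude a volume of at most $\epsilon_1t^3$. The integral of $I$ over $D_{\eta t}(y_0)$ is at most $4\pi\eta\epsilon_1t^4$, so for suitable $C$ the third condition excludes at most half of that ball. Thus $y_1$ exists if $\epsilon_1$ is small. Let $x_1\in G_{\eta t}(x_0)$ be a preimage of $y_1$.

Let $\chi$ be smooth, with $0\le\chi\le1$ and compact support in $D'=D_{0.99t}(y_1)$. For unit vectors $\nu$ and $q>0$, set
\be
X(y_1+q\nu)=\frac{\nu}{q^2}\int_q^\infty\chi(y_1+q'\nu)\,q'^2dq' .
\ee
This field points away from $y_1$, and it satisfies $|X|\le t^3/q^2$ and $\dv X=(\int\chi)\,\delta_{y_1}-\chi$. Further, let $\psi$ be a fixed smooth non-increasing function equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$, and put
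\be
\varphi=\psi\left(\frac{b}{\eta t}\right),\qquad b(x)=(1-\eta)|x-x_1|-|u(x)-y_1| .
\ee
If $\varphi(x)\ne0$ and $u(x)\in D'$, then $|x-x_0|<0.993\,t$ and $|u(x)-y_0|<0.991\,t$.

The field $(\adj du)X(u)$ has compact support in $\Omega$, and $u$ is a diffeomorphism near each of the finitely many preimages of $y_1$. So we may test (\ref{piola}) with $\varphi$ and find
\be \label{test}
\int_\Omega\varphi\,\chi(u)J=\left(\int\chi\right)\sum_{u(x)=y_1}\varphi(x)\,{\rm sgn}J(x)+\int_\Omega\nabla\varphi\cdot(\adj du)X(u).
\ee
The sum is at least 1, since its terms are non-negative and $\varphi(x_1)=1$. With $\nu=(u-y_1)/|u-y_1|$, we have
\be
\nabla b\cdot(\adj du)\nu=(1-\eta)\frac{x-x_1}{|x-x_1|}\cdot(\adj du)\nu-J .
\ee
On $G$ this is non-positive, because the singular values of $du$ are at least $1-\eta$. As $\psi'\le0$, the set $G$ contributes a non-negative amount to the last integral in (\ref{test}). The rest of $\Omega$ contributes at most $Ct^2I(y_1)$ in absolute value. Hence
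\be
\int_\Omega\varphi\,\chi(u)J\ge\int\chi-C\epsilon_1t^3 .
\ee
By the area formula and dominated convergence, this inequality extends to the indicator function $\chi$ of $Z=D'\setminus u(G_t(x_0))$. For this choice the integrand on the left vanishes on $G$, so the left-hand side is at most $\epsilon_1t^3$. Thus $|Z|\le C\epsilon_1t^3$, with $C$ independent of $\epsilon_1$. Since $0.99^3>0.97$, we can fix $\epsilon_1$ so small that (\ref{volume}) follows.

\subsection{Lipschitz approximation}

On $G$ we have $J\le(1+\eta)^3$, so (\ref{volume}) implies $|G_t(x_0)|\ge0.9|D_t|$. Let $x,x'\in Y$ be at distance $t\le100$. The balls $D_t(x)$ and $D_t(x')$ share $5/16$ of their volume, so $G_t(x)$ and $G_t(x')$ intersect. Consequently
\be \label{lip}
|u(x)-u(x')|\le2|x-x'| .
\ee

Let $Y_1=Y\cap\{|u|\le1\}$ and $x_0\in Y_1$. Consider a point $x'\in D_{10}(x_0)\setminus Y$, and let $x$ be a nearest point of $Y$, at distance $t<10$. By (\ref{lip}), $|u(x)|\le41$. The ball $D_t(x')$ fills one eighth of $D_{2t}(x)$, so at least one fifth of it lies in $G_{2t}(x)$. The points of this part belong to $G$, satisfy $|u|\le61$, and are not in $Y$. They therefore lie in $G\setminus G^*$. A second application of the maximal inequality gives
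\be \label{holes}
|D_{10}(x_0)\setminus Y|\le Ca(x_0),\qquad a(x_0)\equiv|D_{20}(x_0)\cap(G\setminus G^*)|+\int_{D_{20}(x_0)\cap G}\rho(du)^2 .
\ee

By (\ref{lip}) and Kirszbraun's extension theorem, there is a 2-Lipschitz map $w$ on $D_{10}(x_0)$ which agrees with $u$ on $Y$. Its derivative equals $du$ almost everywhere on $Y$. From (\ref{fjm}) and (\ref{holes}) we get a rotation $R$ such that
\be \label{H}
dw=(1+H)R,\qquad|H|\le C,\qquad\int_{D_{10}(x_0)}|H|^2\le Ca(x_0).
\ee

\subsection{Summation over the sheets}

By (\ref{H}) and Morrey's inequality in $W^{1,4}$, there is a numerical constant $a_*>0$ such that $a(x_0)\le a_*$ implies $|w(x)-w(x_0)-R(x-x_0)|<1$ on $D_{10}(x_0)$. Suppose that $a(x_0)\le a_*$. Then $|w|\le1$ is possible only in $D_3(x_0)$. In particular, $\sigma(w)$ has compact support, and $Y_1\cap D_{10}(x_0)\subset D_3(x_0)$.

By (\ref{piola}), the columns of $(\adj dw)\sigma(w)$ are divergence free. Having compact support, they integrate to zero. Taking $X(y)=\sigma(y)y$ in (\ref{piola}) shows that $(\det dw)\tr\sigma(w)$ also integrates to zero. Together, these two facts give
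\be
\int_{D_{10}(x_0)}\sigma(w):\left[\det(1+H)\,1-\adj(1+H)\right]=0 .
\ee
The bracket equals $H+O(|H|^2)$, while $dw\,dw^T-1=H+H^T+O(|H|^2)$. Since $\sigma$ is symmetric, (\ref{H}) and (\ref{holes}) yield
\be \label{sheet}
\left|\int_{Y_1\cap D_{10}(x_0)}\sigma(u):S(du)\right|\le Ca(x_0).
\ee

Finally, choose a maximal set of points $x_i\in Y_1$ with mutual distances at least 6. The balls $D_6(x_i)$ cover $Y_1$, and the balls $D_{20}(x_i)$ have bounded overlap. By (\ref{maximal}), $\sum_ia(x_i)\le C\int_\Omega\omega(du)$. The integrand $\sigma(u):S(du)$ is bounded and vanishes outside $Y_1\cup(G\setminus G^*)$. The sets $Y_1\cap D_{10}(x_i)$ with $a(x_i)\le a_*$ are disjoint, and on each of them we use (\ref{sheet}). The remainder of $Y_1$ is covered by the balls $D_6(x_i)$ with $a(x_i)>a_*$, so its volume is at most $C\sum_ia(x_i)/a_*$. The volume of $G\setminus G^*$ is bounded by (\ref{maximal}). Adding the three contributions proves (\ref{rigid}).

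\end{document}
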